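\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theoreme}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemme}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{rem}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\e{\varepsilon}
\newcommand\Lc{\mathcal L}
\newcommand\dx{\partial_x}
\newcommand\loc{\mathrm{loc}}

\begin{document}

\title{A short proof of well-posedness for the Benjamin--Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a variant of Tao's gauge transform turns the Benjamin--Ono equation into a Schr\"odinger equation whose only source term is a cubic Calder\'on commutator. Global well-posedness in $H^s(\R)$, $s\geq 0$, then follows from the linear Strichartz estimates. When $s>\frac19$, uniqueness holds in the whole of $L^\infty_t(H^s)$. This contains the theorem of Burq and Planchon for $s>\frac3{20}$.
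\end{abstract}

\section{Introduction}
We study real-valued solutions of
\begin{equation}\label{eq:bo}
\partial_t u+H\dx^2u+u\dx u=0,\qquad u(0,x)=u_0(x),\qquad (t,x)\in\R^2,
\end{equation}
where the Hilbert transform $H$ is the Fourier multiplier with symbol $-i\,\mathrm{sgn}\,\xi$. This model for internal waves goes back to Benjamin~\cite{B} and Ono~\cite{O}. Smooth data give rise to global smooth solutions (I\'orio~\cite{Io}, Abdelouhab--Bona--Felland--Saut~\cite{ABFS}), and data in $L^2$ or $H^{\frac12}$ to global weak solutions (Ginibre--Velo~\cite{GV}). The flow map is not $C^2$ (Molinet--Saut--Tzvetkov~\cite{MST}), so the equation cannot be solved by iteration as it stands.

Koch--Tzvetkov~\cite{KT} and Kenig--Koenig~\cite{KK} reached $H^s$ with $s>\frac54$ and $s>\frac98$ by means of Strichartz estimates on short time intervals. Tao~\cite{Tao} reached $H^1$ by a gauge transform. Combining the gauge with conormal (Bourgain) spaces, Burq and Planchon~\cite{BP} proved existence and uniqueness for $s>\frac3{20}$. Their uniqueness holds in auxiliary spaces when $s<\frac12$, and in $L^\infty_t(H^s)$ when $s\geq\frac12$. Ionescu and Kenig~\cite{IK} reached $L^2$, and simpler proofs of their result were given by Molinet--Pilod~\cite{MP} and Ifrim--Tataru~\cite{IT}. Complete integrability provides another route: see Talbut~\cite{Tal} for $L^2$, Killip--Laurens--Vi\c san~\cite{KLV} for $s>-\frac12$, and G\'erard~\cite{G} for an explicit formula. In \cite{IK,IT,Tal,KLV}, rough solutions are unique as limits of smooth ones. Unconditional uniqueness was extended to $s>\frac14$ in~\cite{MP}, and then to $s>3-\sqrt{33/4}\approx0.128$ by Mosincat--Pilod~\cite{MoP}, who used two normal form reductions as Kishimoto~\cite{Ki} had done on the torus.

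We give a short proof of the following statement, which contains the main theorem of~\cite{BP}.

\begin{theoreme}\label{th:main}
Let $s>\frac19$ and $u_0\in H^s(\R)$. Then \eqref{eq:bo} has a global solution $u\in C(\R;H^s)$, which depends continuously on $u_0$. On any interval $I\ni0$, it is the only solution in $L^\infty_{\loc}(I;H^s)$ with datum $u_0$. In particular, weak solutions in the energy space $H^{\frac12}$ are strong.
\end{theoreme}

Let $P^\pm$ be the projections on positive and negative frequencies, and $u^\pm=P^\pm u$. The proof goes as follows.
\begin{itemize}
\item Let $E=e^{iU/2}$, where $U$ is a suitable primitive of $u$. The unknown $w=P^+(Eu^+)$ satisfies the exact equation
\begin{equation}\label{eq:w}
(\partial_t-i\dx^2)w=P^+\bigl(E\,\dx P^-|u^+|^2\bigr).
\end{equation}
\item The right-hand side is a Calder\'on commutator. For the purpose of $L^p$ estimates the derivative falls on $E$, and $|\dx E|=\frac12|u|$. Thus \eqref{eq:w} is estimated like the cubic Schr\"odinger equation.
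\item To come back to $u$ we write $Eu^+=w+P^-(Eu^+)$. The last term is bounded pointwise by $C\|u\|_{L^2}^2$.
\item The same steps give a Lipschitz bound for the difference of two solutions. This bound yields existence and uniqueness. Applied to a solution and its translates, it also yields persistence of regularity.
\item Finally, a solution which is bounded in $H^s$ with $s>\frac19$ automatically has the integrability that this argument requires.
\end{itemize}

Our unknown is close to several earlier ones. Up to a constant and a low frequency cut-off, Tao's gauge is $\dx P^+E=\frac i2P^+(Eu)$. Subtracting $P^+(Eu^-)$ from $P^+(Eu)$, as we do, amounts to the first normal form step of \cite{Ki,MoP}. Burq and Planchon use the paraproduct of $u^+$ by the gauge factor. The closest proof of existence is that of Ifrim and Tataru, who already reduce \eqref{eq:bo} to cubic Schr\"odinger equations. They do so for each dyadic block, by a paradifferential normal form and gauge, and they close with Strichartz and bilinear $L^2$ estimates, frequency envelopes and a study of the linearized equation.

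What we have not found in earlier work is that the cubic terms add up to the single commutator in \eqref{eq:w}. Because of this, the nonlinear estimates need no frequency decomposition, no conormal spaces and no bilinear dispersive estimates. The threshold $\frac19$ also appears to be new. The remaining ingredients are standard and are credited where they are used.

\section{Statement of results}
We have $P^\pm=\frac12(1\pm iH)$. If $f$ is real, then $f^-=\overline{f^+}$, so that $|f|\leq2|f^+|$. We write $\Lc=\partial_t-i\dx^2$; on positive frequencies this is $\partial_t+H\dx^2$. Fix an even $\chi\in C_0^\infty(-2,2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. For $j\geq0$, let $S_j$ be the multiplier with symbol $\chi(2^{-j}\xi)$, and $\Delta_j=S_{j+1}-S_j$.

\begin{definition}
A \emph{solution} on an interval $I$ is a real function $u\in L^\infty_{\loc}(I;L^2)$ such that $\partial_tu+H\dx^2u+\frac12\dx(u^2)=0$ in the sense of distributions.
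\end{definition}
Recall that $L^m(\R)\subset H^{-1}(\R)$ for $1\leq m\leq2$. Hence a solution satisfies $\partial_tu\in L^\infty_{\loc}(I;H^{-2})$. We always take its weakly continuous $L^2$-valued representative, so that $u(t)$ is defined for every $t$.

\begin{definition}
Let $3<p\leq4$, and let $I$ be an interval with $0\in I\subset[-1,1]$. With time norms taken on $I$, we set
\[
\|f\|_Y=\|f\|_{L^\infty_tL^2_x}+\|f\|_{L^4_tL^p_x},\qquad
\|f\|_Z=\|f\|_{L^\infty_tL^2_x}+\|f\|_{L^4_tL^\infty_x}.
\]
\end{definition}
By H\"older's inequality, $\|f\|_Y\lesssim\|f\|_Z$. Implicit constants may depend on Lebesgue and Sobolev exponents, but never on $I$. We shall use three classical estimates. When $f$ is rough, $a\,\dx f$ stands for $\dx(af)-(\dx a)f$.

\begin{proposition}\label{prop:tools}
Let $a\in L^\infty(\R)$.
\begin{itemize}
\item \emph{Strichartz.} For $1\leq m\leq2$, on any interval of length at most $2$ containing $t_0$,
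\begin{equation}\label{eq:str}
\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^4_tL^\infty_x}\lesssim\|w(t_0)\|_2+\|\Lc w\|_{L^{4/3}_tL^m_x}.
\end{equation}
\item \emph{Hankel operators.}
\begin{equation}\label{eq:han}
\|P^-(af^+)\|_\infty\lesssim\|\dx a\|_2\|f\|_2.
\end{equation}
\item \emph{Calder\'on's commutator.} If $1<m,q,r<\infty$ and $\frac1m=\frac1q+\frac1r$, then
\begin{equation}\label{eq:cal}
\|P^\pm(a\,\dx P^\mp f)\|_m\lesssim\|\dx a\|_q\|f\|_r.
\end{equation}
\end{itemize}
\end{proposition}
The first is the usual estimate for the linear Schr\"odinger equation, with source in $L^{4/3}_tL^1_x+L^1_tL^2_x\supset L^{4/3}_tL^m_x$; see \cite[Theorem 2.3.3]{Caz}. The short proofs of the other two are recalled in the Appendix.

Our precise results are the following.

\begin{theoreme}\label{th:ex}
Let $s\geq0$ and $u_0\in H^s$. There is a solution $u\in C(\R;H^s)\cap L^4_{\loc}(\R;L^\infty)$ with datum $u_0$, and its $L^2$ norm is constant. For every $T$, the map $u_0\mapsto u$ is continuous from $H^s$ to $C([-T,T];H^s)$.
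\end{theoreme}

\begin{theoreme}\label{th:un}
Let $3<p\leq\infty$. Two solutions in $L^4_{\loc}(I;L^p)$ which agree at one time agree on $I$.
\end{theoreme}

\begin{rem}
Theorem \ref{th:un} already covers the uniqueness classes of \cite{BP}. For the energy space this follows from $H^{\frac12}\subset L^4$. In their auxiliary classes, $\|\Delta_ju\|_{L^\infty_xL^2_t}\lesssim2^{-13j/20}$ and $\|\Delta_ju\|_{L^4_xL^\infty_t}\lesssim2^{j/10}$. H\"older's inequality then gives $\|\Delta_ju\|_{L^6_{t,x}}\lesssim2^{-3j/20}$, so that $u\in L^6_{t,x}$. Theorem~\ref{th:main} makes these auxiliary bounds unnecessary, and we do not reprove them.
\end{rem}

We shall reduce to small solutions by scaling. If $u$ is a solution, so is $u_\lambda(t,x)=\lambda u(\lambda^2t,\lambda x)$, and on corresponding time intervals
\begin{equation}\label{eq:scal}
\|u_\lambda\|_{L^\infty_tL^2_x}=\lambda^{\frac12}\|u\|_{L^\infty_tL^2_x},\qquad
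\|u_\lambda\|_{L^4_tL^p_x}=\lambda^{\frac12-\frac1p}\|u\|_{L^4_tL^p_x}.
\end{equation}

\section{Gauge and Strichartz spaces}
Let $u\in Y$ be a solution, and $U_0$ any real primitive of $u(0)$. As in \cite{BP}, we want a primitive of $u$ which solves the integrated equation. Set
\begin{equation}\label{eq:U}
U(t)=U_0-\int_0^t\Bigl(H\dx u+\frac12u^2\Bigr)dt',\qquad E=e^{iU/2},\qquad w=P^+(Eu^+),
\end{equation}
the integral being taken in $H^{-1}$. The equation says that $\dx U=u$ at every time. So $U$ is real and H\"older continuous of order $\frac12$ in $x$, uniformly in $t$. Moreover $|E|=1$ and $\dx E=\frac i2uE$.

\begin{proposition}\label{prop:id}
For every solution $u\in Y$, the function $w$ satisfies \eqref{eq:w}.
\end{proposition}

\begin{proof}
Since $u$ may be rough, we regularize, as in \cite{Ki,MoP}. Let
\[
u_n=S_nu,\qquad E_n=e^{iS_nU/2},\qquad r_n=S_n(u^2)-u_n^2.
\]
The functions $u_n$ and $E_n$ are smooth in $x$ and Lipschitz in $t$, and
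\begin{align*}
\partial_tE_n&=\Bigl(-\frac i2H\dx u_n-\frac i4u_n^2-\frac i4r_n\Bigr)E_n,\\
-i\dx^2E_n&=\Bigl(\frac12\dx u_n+\frac i4u_n^2\Bigr)E_n.
\end{align*}
We add these two lines. We also project the equation for $u_n$, using $P^+(u_n^2)=(u_n^+)^2+2P^+(u_n^+u_n^-)$. This gives
\begin{align*}
\Lc E_n&=\Bigl(\dx u_n^--\frac i4r_n\Bigr)E_n,\\
\Lc u_n^+&=-u_n^+\dx u_n^+-\dx P^+(u_n^+u_n^-)-\frac12\dx P^+r_n.
\end{align*}
By the Leibniz rule,
\[
\Lc(E_nu_n^+)=E_n\Lc u_n^++u_n^+\Lc E_n+E_nu_n\dx u_n^+.
\]
The terms which contain neither $r_n$ nor an outer projection add up to $E_n$ times
\[
-u_n^+\dx u_n^++u_n^+\dx u_n^-+(u_n^++u_n^-)\dx u_n^+=\dx(u_n^+u_n^-).
\]
Since $1-P^+=P^-$, we obtain
\begin{equation}\label{eq:wn}
\Lc(E_nu_n^+)=E_n\dx\Bigl(P^-|u_n^+|^2-\frac12P^+r_n\Bigr)-\frac i4E_nu_n^+r_n.
\end{equation}

Now let $n\to\infty$. Then $E_n\to E$ uniformly, $u_n^\pm\to u^\pm$ and $\dx E_n\to\dx E$ in $L^4_tL^p_x$, and $r_n\to0$ in $L^2_tL^{p/2}_x$. Write $E_n\dx f=\dx(E_nf)-(\dx E_n)f$, and note that $\frac p2$ and $\frac p3$ lie in $(1,2]$. It follows that the right-hand side of \eqref{eq:wn} tends to $E\,\dx P^-|u^+|^2$ in $L^1_tH^{-2}_x$. Also $E_nu_n^+\to Eu^+$ in $L^2_x$ at every time, and boundedly. We may therefore pass to the limit in the time-integrated form of \eqref{eq:wn}, and apply $P^+$.
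\end{proof}

The source term is controlled by \eqref{eq:cal} with $(m,q,r)=(\frac p3,p,\frac p2)$. Together with H\"older's inequality in time, it gives
\begin{equation}\label{eq:cub}
\|P^+(a\,\dx P^-(fg))\|_{L^{4/3}_tL^{p/3}_x}\lesssim\|\dx a\|_Y\|f\|_Y\|g\|_Y.
\end{equation}
This is where we need $p>3$.

\begin{proposition}\label{prop:ap}
If $u$ is a solution with $\|u\|_Y\leq1$, then
\begin{equation}\label{eq:ap}
\|u\|_Z\leq2\|u^+\|_Z\lesssim\|u\|_{L^\infty_tL^2_x}+\|u\|_Y^2.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:w}, \eqref{eq:str} and \eqref{eq:cub}, we have $\|w\|_Z\lesssim\|u(0)\|_2+\|u\|_Y^3$. By \eqref{eq:han},
\[
|u^+|=|w+P^-(Eu^+)|\leq|w|+C\|u\|_{L^\infty_tL^2_x}^2.
\]
This bounds the $L^4_tL^\infty_x$ norm of $u^+$, and the bound in $L^\infty_tL^2_x$ is trivial.
\end{proof}

We turn to differences. The gauge factors of two solutions are close only if their primitives are, and this dictates the hypothesis below. It plays the same role as the assumption of equal low frequencies in \cite{IK,MP}.

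\begin{proposition}\label{prop:lip}
There is $\e=\e(p)\in(0,1]$ with the following property. Let $u,v$ be solutions with $\|u\|_Y,\|v\|_Y\leq\e$. If $u(0)-v(0)=\dx\Phi_0$ with $\Phi_0\in H^1$, then
\begin{equation}\label{eq:lip}
\|u-v\|_Z\lesssim\|\Phi_0\|_{H^1}.
\end{equation}
\end{proposition}

\begin{proof}
Set $\delta=u-v$ and $d=\|\Phi_0\|_{H^1}+\|\delta\|_Y$. Define $U$ and $V$ from $u$ and $v$ by \eqref{eq:U}, choosing $U_0-V_0=\Phi_0$. Then
\[
\Phi:=U-V=\Phi_0-\int_0^t\Bigl(H\dx\delta+\frac12(u+v)\delta\Bigr)dt',
\]
so $\|\Phi\|_{L^\infty_tH^{-1}_x}\lesssim d$. As $\dx\Phi=\delta$, this improves to $\|\Phi\|_{L^\infty_tH^1_x}\lesssim d$. Let $E=e^{iU/2}$, $F=e^{iV/2}$ and $G=E-F$. From $|G|\leq|\Phi|$ and $\dx G=\frac i2(E\delta+Gv)$ we get
\begin{equation}\label{eq:G}
\|\Phi\|_{L^\infty_tL^4_x}+\|G\|_{L^\infty_{t,x}}+\|\dx G\|_Y\lesssim d.
\end{equation}

The difference of the gauged unknowns is
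\[
\omega=P^+(Eu^+-Fv^+)=P^+(E\delta^++Gv^+).
\]
It satisfies $\|\omega(0)\|_2\lesssim\|\Phi_0\|_{H^1}$ and, by Proposition \ref{prop:id},
\[
\Lc\omega=P^+\bigl(G\,\dx P^-(u^+u^-)\bigr)+P^+\bigl(F\,\dx P^-(\delta^+u^-+v^+\delta^-)\bigr).
\]
Hence \eqref{eq:str}, \eqref{eq:cub} and \eqref{eq:G} yield $\|\omega\|_Z\lesssim\|\Phi_0\|_{H^1}+\e^2d$.

To recover $\delta$, we write
\[
E\delta^+=\omega-Gv^++P^-(Gv^+)+P^-(E\delta^+).
\]
Each of the last three terms is $O(\e d)$ in $Z$:
\begin{itemize}
\item We have $\|Gv^+\|_Z\lesssim d\,\|v^+\|_Z\lesssim\e d$ by \eqref{eq:G} and \eqref{eq:ap}.
\item At each time, $P^-(Gv^+)$ is bounded in $L^2$ by $\|G\|_\infty\|v\|_2$, and in $L^\infty$ by $C\|\dx G\|_2\|v\|_2$ according to \eqref{eq:han}. Both are $O(\e d)$.
\item At each time, \eqref{eq:han} and \eqref{eq:cal} give
\begin{align*}
\|P^-(E\delta^+)\|_\infty&\lesssim\|u\|_2\|\delta\|_2\lesssim\e d,\\
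\|P^-(E\delta^+)\|_{4/3}=\|P^-(E\,\dx P^+\Phi)\|_{4/3}&\lesssim\|u\|_2\|\Phi\|_4\lesssim\e d.
\end{align*}
The same bound in $L^2$ follows by H\"older's inequality.
\end{itemize}
Since $|\delta|\leq2|E\delta^+|$, we conclude that
\[
\|\delta\|_Z\lesssim\|\Phi_0\|_{H^1}+\e d\lesssim\|\Phi_0\|_{H^1}+\e\|\delta\|_Z.
\]
The norm $\|\delta\|_Z$ is finite by \eqref{eq:ap}, so the last term is absorbed when $\e$ is small.
\end{proof}

\section{Existence}
In this section we prove Theorem \ref{th:ex}, taking $p=4$. We start from the classical theory \cite{Io,ABFS}. Every real $u_0\in H^\infty=\bigcap_kH^k$ gives rise to a unique solution in $C(\R;H^\infty)$, which depends continuously on $u_0$ on bounded time intervals. Its $L^2$ norm is constant, and for each integer $k\geq1$ it satisfies the usual energy inequality
\begin{equation}\label{eq:en}
\Bigl|\frac d{dt}\|u\|_{H^k}^2\Bigr|\leq C_k\|\dx u\|_\infty\|u\|_{H^k}^2.
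\end{equation}
Until the last step we work on $I=[-1,1]$ and assume $\|u_0\|_2\leq\eta$, where $\eta$ is a small absolute constant.

\medskip\noindent\emph{Smooth data.}
Let $y(T)$ be the $Y$ norm of $u$ on $[-T,T]$. It is continuous in $T$ and tends to $\|u_0\|_2$ as $T\to0$. By \eqref{eq:ap}, $y\leq C(\eta+y^2)$ as long as $y\leq1$. If $\eta$ is small, it follows that $y(1)\leq2C\eta\leq\e$. Thus Proposition~\ref{prop:lip} applies to any two such solutions.

Apply it to $u(t,x+h)$ and $u(t,x)$, with $\Phi_0=\int_0^hu_0(\cdot+z)\,dz$. Since $\|\Phi_0\|_{H^1}\leq|h|\,\|u_0\|_{H^1}$, dividing by $|h|$ and letting $h\to0$ gives $\|\dx u\|_Z\lesssim\|u_0\|_{H^1}$. With \eqref{eq:en}, we obtain
\begin{equation}\label{eq:Hk}
\|u\|_{L^\infty_tH^1_x}\lesssim\|u_0\|_{H^1},\qquad
\|u\|_{L^\infty_tH^k_x}\leq e^{C_k'\|u_0\|_{H^1}}\|u_0\|_{H^k}.
\end{equation}

\medskip\noindent\emph{Data in $L^2$.}
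Following Bona and Smith \cite{BS}, let $u^n$ be the smooth solution with datum $S_nu_0$. The Fourier transform of $(S_l-S_n)u_0$ vanishes on $[-1,1]$. This function therefore has a primitive whose $H^1$ norm is at most $2\|(S_l-S_n)u_0\|_2$. By \eqref{eq:lip}, the sequence $(u^n)$ converges in $Z$ to some $u\in C(I;L^2)$, and
\begin{equation}\label{eq:rate}
\|u-u^n\|_Z\lesssim\|(1-S_n)u_0\|_2.
\end{equation}
The limit is a solution with datum $u_0$ and constant $L^2$ norm. Each map $u_0\mapsto u^n$ is continuous from $L^2$ to $C(I;L^2)$, and the right-hand side of \eqref{eq:rate} tends to zero uniformly on compact subsets of $L^2$. So $u_0\mapsto u$ is continuous as well.

\medskip\noindent\emph{Data in $H^s$, $s>0$.}
Let $k=\lfloor s\rfloor+1$. Use the first bound of \eqref{eq:Hk} if $s<1$, and the second if $s\geq1$. In both cases $\|u^j\|_{L^\infty_tH^k_x}\lesssim\|S_ju_0\|_{H^k}$, with a constant which is uniform in $j$ and on bounded subsets of $H^s$. Together with \eqref{eq:rate}, this gives
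\[
\|\Delta_ju\|_{L^\infty_tL^2_x}\lesssim\|u-u^j\|_{L^\infty_tL^2_x}+2^{-jk}\|u^j\|_{L^\infty_tH^k_x}\lesssim c_j,
\]
where, with $\langle\xi\rangle=(1+\xi^2)^{1/2}$,
\[
c_j^2=\int_\R\min\bigl(1,2^{-j}\langle\xi\rangle\bigr)^{2k}|\widehat{u_0}(\xi)|^2\,d\xi.
\]
Since $0<s<k$, summing two geometric series shows that $\sum_{j\geq0}2^{2js}c_j^2\lesssim\|u_0\|_{H^s}^2$. Therefore
\[
\|u-S_Ju\|_{L^\infty_tH^s_x}^2\lesssim\sum_{j\geq J}2^{2js}c_j^2\longrightarrow0\qquad(J\to\infty).
\]
By Dini's theorem, the convergence is uniform for $u_0$ in a compact subset of $H^s$. By the previous step, $S_Ju$ belongs to $C(I;H^s)$ and depends continuously on $u_0$. The same is then true of $u$.

\medskip\noindent\emph{Large data and large times.}
If $\|u_0\|_2\leq R$, rescale by $\lambda=(\eta/R)^2$. By \eqref{eq:scal}, all of the above holds on $[-\lambda^2,\lambda^2]$. As the $L^2$ norm is constant, we may repeat the construction with the same time step. This proves Theorem~\ref{th:ex}.\qed

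\section{Uniqueness}
We prove Theorem \ref{th:un}. Let $u$ and $v$ be the two solutions. They are locally bounded in $L^2$, so by H\"older's inequality we may assume $p\leq4$. The set of times at which $u(t)=v(t)$ is closed in $I$, by weak continuity.

Take a point of this set, which we may assume to be $0$. By \eqref{eq:scal}, for small $\lambda$ the $Y$ norms of $u_\lambda$ and $v_\lambda$ on $[-1,1]\cap\lambda^{-2}I$ are at most $\e$. Proposition~\ref{prop:lip} with $\Phi_0=0$ shows that $u=v$ on $[-\lambda^2,\lambda^2]\cap I$. The set is therefore also open in $I$, and so it is all of $I$.\qed

\section{Uniqueness for weak solutions}
To deduce Theorem \ref{th:main} from Theorems \ref{th:ex} and \ref{th:un}, it is enough to show that weak solutions have the required integrability. For $s>\frac16$, and in particular in the energy space, this is the Sobolev embedding. In general we use the short time Strichartz estimates of \cite{KT,KK}, which serve the same purpose in \cite{BP,MP,MoP}.

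\begin{lemme}
Let $s>\frac19$. There is $p>3$ such that every solution $u\in L^\infty_{\loc}(I;H^s)$ belongs to $L^4_{\loc}(I;L^p)$.
\end{lemme}

\begin{proof}
We may assume that $s<1$ and that $I$ is compact, of length at most $1$. Constants will depend on $\|u\|_{L^\infty_tH^s_x}$. We have
\[
\Lc\Delta_ju^+=-\frac12\dx P^+\Delta_j(u^2).
\]
The operator $\dx P^+\Delta_j$ is the convolution with $2^{2j}\kappa(2^j\cdot)$, where $\kappa$ is a fixed Schwartz function of mean zero. At each time,
\[
\|u^2(\cdot-h)-u^2\|_1\leq2\|u\|_2\|u(\cdot-h)-u\|_2\lesssim|h|^s,
\]
and therefore $\|\Lc\Delta_ju^+\|_{L^\infty_tL^1_x}\lesssim2^{j(1-s)}$.

Split $I$ into $O(2^{4j/3})$ intervals $J$ of length at most $2^{-4j/3}$. On each of them, \eqref{eq:str} with $m=1$ gives
\[
\|\Delta_ju^+\|_{L^4(J;L^\infty)}\lesssim2^{-js}+|J|^{\frac34}2^{j(1-s)}\lesssim2^{-js}.
\]
Summing fourth powers, we find $\|\Delta_ju^+\|_{L^4_tL^\infty_x}\lesssim2^{j(\frac13-s)}$. We interpolate with $\|\Delta_ju^+\|_{L^4_tL^2_x}\lesssim2^{-js}$ to get
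\[
\|\Delta_ju\|_{L^4_tL^p_x}\lesssim2^{j\left(\frac13(1-\frac2p)-s\right)}.
\]
At $p=3$ the exponent is $j(\frac19-s)$. So these bounds are summable for some $p>3$. Finally, $S_0u\in L^\infty_tL^p_x$ by Bernstein's inequality.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\appendix
\section{Bilinear estimates}
Let $M$ be the uncentered Hardy--Littlewood maximal operator, which is bounded on $L^r$ for $r>1$.

\begin{proof}[Proof of \eqref{eq:han}]
Since $P^-f^+=0$,
\[
P^-(af^+)(x)=-\frac i2[H,a]f^+(x)=\frac i{2\pi}\int_\R\frac{a(x)-a(y)}{x-y}f^+(y)\,dy.
\]
The quotient is bounded in modulus by $(Ma')(y)$, and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of \eqref{eq:cal}]
The estimate and the argument are due to Calder\'on \cite{Cal}. Consider a Schwartz function $b$ with spectrum in $(0,\infty)$. Its Poisson extension to the upper half-plane is holomorphic, and we set
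\[
\mathcal Gb(x)=\Bigl(\int_0^\infty|b'(x+iy)|^2\,y\,dy\Bigr)^{1/2}.
\]
We use two facts from \cite[Chapters III and IV]{St}: the bound $\sup_{y>0}|b(x+iy)|\lesssim Mb(x)$, and the Littlewood--Paley theorem $\|\mathcal Gb\|_r\approx\|b\|_r$ for $1<r<\infty$.

By complex conjugation it is enough to treat $P^+(a\,\dx f^-)$. As a distribution, it depends continuously on $f\in L^r$. By density and duality, we may thus take $\hat f\in C_0^\infty(\R\setminus\{0\})$ and test against $g$ of the same kind. The functions $b=\overline{f^-}$ and $c=g^+$ have compact spectrum in $(0,\infty)$. Hence $b'c=h'$ for a Schwartz function $h$ with the same property, and
\[
\int\overline{P^+(a\,\dx f^-)}\,g\,dx=\int\bar a\,b'c\,dx=-\int\bar a'\,h\,dx.
\]
The relation $h'=b'c$ persists in the upper half-plane, so $\mathcal Gh\lesssim\mathcal Gb\cdot Mc$ pointwise. The conjugate exponents satisfy $\frac1{q'}=\frac1r+\frac1{m'}$, whence
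\[
\|h\|_{q'}\lesssim\|\mathcal Gb\|_r\|Mc\|_{m'}\lesssim\|f\|_r\|g\|_{m'}.
\]
H\"older's inequality now gives \eqref{eq:cal}.
\end{proof}

\end{document}
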